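\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calG}{{\mathcal{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\tilde}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Quenching or Spreading in Periodic Flows]{Quenching or Spreading: Three Critical Exponents for Combustion in Periodic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a reaction-diffusion equation with a periodic incompressible mean-zero flow and a reaction that has no ignition cutoff. In the cylinder $\bbR\times\bbT^m$ we prove that every solution either quenches or spreads, provided the reaction is monotone or smooth near $T=0$. Hence a single length separates initial flames that die from those that propagate, and the critical flame dies. In $\bbR^n\times\bbT^m$, for the reaction $T^p(1-T)$, there are three critical powers. All non-zero solutions spread precisely when $p\le 1+\frac2n$. Quenching and spreading are the only possibilities in every flow precisely when $p\le 1+\frac2{n-1}$. The transition between them is sharp in every flow precisely when $p\le 1+\frac 2{n-2}$. (A condition with a non-positive denominator is void.) We obtain these as necessary and sufficient integral tests, valid for all reactions that are convex near $T=0$.
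\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the long time behavior of solutions of
\begin{equation}\label{1.1}
T_t+u\cdot\nabla T=\Delta T+f(T),\qquad T(0,\cdot)=T_0\in[0,1],
\end{equation}
in $\Omega\equiv\bbR^n\times\bbT^m$, with $n\ge1$ and $m\ge 0$. We write $z=(x,y)$ for points of $\Omega$. The unknown $T$ is the temperature of a burning fluid. By a {\it flow} we mean a smooth, divergence-free, mean-zero vector field $u$ which is periodic in $x$. By a {\it reaction} we mean a Lipschitz function $f$ with $f(0)=f(1)=0$ and $f>0$ on $(0,1)$. The main examples are $T^p(1-T)$ and the Arrhenius reaction $e^{-c/T}(1-T)$. A solution {\it quenches} if $\|T(t,\cdot)\|_\infty\to0$ as $t\to\infty$, and it {\it spreads} if for some $\gamma>0$
\[
\lim_{t\to\infty}\ \inf_{|x|\le\gamma t}T(t,x,y)=1 .
\]

For reactions with an ignition cutoff, Kanel' \cite{Kanel} showed that on the line the datum $\chi_{[-L,L]}$ quenches when $L$ is small and spreads when $L$ is large. Flows were added by Roquejoffre \cite{Roq} and Xin \cite{Xin}. Zlato\v s \cite[Theorem 1.1]{Z1} removed the cutoff. He proved, for $n=1$ and any flow, that large data spread, that small data quench if $f(T)\le cT^p$ near $0$ with $p>3$, and that all non-zero data spread if $f(T)\ge cT^p$ near $0$ with $p<3$. This says nothing about $p=3$, nor about data that are neither small nor large.

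Without a flow, intermediate data are well understood. On the line, Zlato\v s \cite{Z2} proved that one value of $L$ separates the two behaviors, and Du-Matano \cite{DM} treated general monotone families of compactly supported data. In higher dimensions there are the results of Pol\'a\v cik \cite{Pol} for bistable-type equations and of Muratov-Zhong \cite{MZ} for radially decreasing data. These works rely on scaling, reflections, the zero number, or a decreasing energy, and a general flow destroys all four. Our first result determines the possible fates of all data, in any flow in the cylinder.

\begin{theorem}\label{T.1.1}
Let $n=1$, let $u$ be a flow, and let $f$ be a reaction which is non-decreasing or $C^\infty$ on $[0,\theta]$ for some $\theta>0$.
\begin{enumerate}
\item[(i)] There is a function $\omega$ with $\omega(t)\to0$ as $t\to\infty$ such that each solution of \eqref{1.1} either spreads or satisfies $\|T(t,\cdot)\|_\infty\le\omega(t)$ for all $t$.
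\item[(ii)] For each $\eta\in(0,1]$ there is $L_0\in[0,\infty)$ such that the solution with $T_0=\eta\chi_{[-L,L]}(x)$ quenches if $L\le L_0$ and spreads if $L>L_0$.
\item[(iii)] If $f$ is non-decreasing on $[0,\theta]$, then $L_0=0$ if and only if $\int_0^1f(s)s^{-4}\,ds=\infty$.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Part (i) requires no decay of $T_0$, and $\omega$ depends only on $u$ and $f$.
\smallskip

2. By (iii) and comparison, all non-zero solutions spread for any reaction with $f(T)\ge cT^3$ near $0$. This settles the critical case in \cite{Z1}.
\smallskip

3. We do not know whether (i) and (ii) hold for all Lipschitz reactions, with no hypothesis near $0$.
\smallskip

For general $n$, the exponent $3$ in \cite{Z1} becomes $1+\frac2n$. Theorem \ref{T.1.1} does not extend in such a simple way. Let
\[
J_k\equiv\int_0^1\frac{f(s)}{s^{2+2/k}}\,ds\quad\text{for }k\ge1,\qquad J_0\equiv J_{-1}\equiv\infty .
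\]
For $f(T)=T^p(1-T)$ and $k\ge 1$ we have $J_k=\infty$ exactly when $p\le1+\frac2k$.

\begin{theorem}\label{T.1.2}
Let $n\ge1$ and let $f$ be a reaction which is convex on $[0,\theta]$ for some $\theta>0$.
\begin{enumerate}
\item[(i)] If $J_n=\infty$, then in any flow all non-zero solutions spread. If $J_n<\infty$, then in any flow all solutions with small enough $\|T_0\|_1$ quench.
\item[(ii)] If $J_{n-1}=\infty$, then in any flow the conclusion of Theorem \ref{T.1.1}(i) holds. If $J_{n-1}<\infty$, then in some flow there is a solution, vanishing as $|x|\to\infty$, which neither quenches nor spreads.
\item[(iii)] If $J_{n-2}=\infty$, then the following holds in any flow. Whenever $T_0\le\til T_0$ differ on a set of positive measure and $T_0$ is compactly supported, $T$ quenches or $\til T$ spreads. If $J_{n-2}<\infty$, then for some flow and some $L_1>0$, the solutions with $T_0=\chi_{\{|x|\le L\}}$ and $L\in[L_1,2L_1]$ neither quench nor spread.
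\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Part (i) and the first claim in (ii) only need $f$ to be non-decreasing on $[0,\theta]$, and we prove them in that form.
\smallskip

2. When $J_{n-1}<\infty=J_{n-2}$, at most one member of a strictly increasing family of compactly supported data neither quenches nor spreads. In this range the example in (ii) is a localized flame traveling at constant speed in a shear flow. It is not compactly supported.
\smallskip

3. For the Arrhenius reaction, the dichotomy thus holds in all flows only for $n=1$, and the threshold is sharp in all flows only for $n\le2$.
\smallskip

The three integrals have a common origin. At distance $R$, the temperature produced by a single release of heat is of order $R^{-n}$. A permanent source moving at bounded speed produces at least $R^{-(n-1)}$, and a source at rest at least $R^{-(n-2)}$. The condition $J_k=\infty$ says that a temperature $R^{-k}$ is enough to ignite the fluid. The main difficulty in (ii) is to show that a non-spreading solution which is hot at a late time must have been hot along a long path, and cannot have just flared up.

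For $u\equiv0$, part (i) goes back to Fujita \cite{Fuj}, Hayakawa \cite{Hay}, Kobayashi-Sirao-Tanaka \cite{KST}, and Aronson-Weinberger \cite{AW}. The integral $J_n$ appears in \cite{KST} and in Laister-Sier\.z\k ega \cite{LS}. Part (ii) is a Liouville theorem for entire solutions. For the semilinear heat equation without flow, such theorems were proved by Pol\'a\v cik-Quittner \cite{PQ} and Quittner \cite{Q1,Q2}, and for non-power reactions by Souplet \cite{Sou} and Quittner-Souplet \cite{QS}. Other borrowed ideas are credited where they are used.

Section \ref{S2} contains criteria for spreading and the proof of Theorem \ref{T.1.2}(i). In Section \ref{S3} we prove Theorem \ref{T.1.1} and the first claim in Theorem \ref{T.1.2}(ii), and in Section \ref{S4} the first claim in Theorem \ref{T.1.2}(iii). The two examples are constructed in Section \ref{S5}.

\section{Lemmas on homogenization and spreading}\label{S2}

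We let $\calL\equiv\partial_t+u\cdot\nabla-\Delta$ and $B_R(x_0)\equiv\{z\in\Omega:|x-x_0|\le R\}$, and we extend $f$ by zero outside $[0,1]$. Positive constants $c,C$ may change from line to line.

By Norris \cite[Theorem 1.1]{No}, summed over the periods in $y$ as in \cite{Z1}, the heat kernel $q$ of $\calL$ satisfies
\begin{equation}\label{2.1}
C_\tau^{-1}t^{-n/2}e^{-C|x-x'|^2/t}\le q(t,z,z')\le C_\tau t^{-n/2}e^{-|x-x'|^2/Ct}
\end{equation}
for $t\ge\tau>0$, with $C$ independent of $\tau$. Since $u$ is the divergence of a periodic antisymmetric matrix, $\calL$ is a uniformly parabolic operator in divergence form. So the Harnack inequality and Nash's estimate apply (see \cite{Lie}). The latter gives $\beta\in(0,1)$ such that if $|V|\le1$ and $|\calL V|\le\eps^2$ on $[t-\eps^{-2},t]\times\Omega$, then on this set
\begin{equation}\label{2.2}
|V(t,z)-V(t',z')|\le C\big(\eps|z-z'|+\eps|t-t'|^{1/2}\big)^\beta .
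\end{equation}

We also use the standard correctors \cite{BLP}. For $i,j\le n$, let $\psi_i,\psi_{ij}$ be periodic solutions of
\[
(\Delta+u\cdot\nabla)\psi_i=-u_i,\qquad(\Delta+u\cdot\nabla)\psi_{ij}=\overline{u_j\psi_i}-u_j\psi_i-2\partial_j\psi_i,
\]
where the bar denotes the mean. Let $D_{ij}\equiv\delta_{ij}+\overline{\nabla\psi_i\cdot\nabla\psi_j}$ and $\Delta_D\equiv\sum D_{ij}\partial_{ij}$. For $\zeta\in C_c^\infty(\bbR^n)$ put $\zeta^\sharp\equiv\zeta+\sum\psi_i\partial_i\zeta+\sum\psi_{ij}\partial_{ij}\zeta$. Integration by parts gives
\begin{equation}\label{2.3}
\frac d{dt}\int_\Omega V\zeta^\sharp=\int_\Omega V\big[\Delta_D\zeta+O(|\nabla^3\zeta|+|\nabla^4\zeta|)\big]+\int_\Omega\zeta^\sharp\,\calL V .
\end{equation}

\begin{lemma}\label{L.2.1}
Let $\eps_j\to0$ and $x_j\in\bbR^n$. Let $V_j,h_j$ be uniformly bounded, with $\calL V_j=\eps_j^2h_j$ for all $t\in\bbR$, or for all $t>0$. Along a subsequence, $V_j(\eps_j^{-2}t,x_j+\eps_j^{-1}x,y)$ converges locally uniformly to a solution $V(t,x)$ of $V_t-\Delta_DV=h$, where $h$ is the weak-$*$ limit of the $y$-averages of the rescaled $h_j$. In the second case, if all rescaled initial data equal $\varphi\in C_c(\bbR^n)$, then $V$ has initial datum $\varphi$.
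\end{lemma}

\begin{proof}
Compactness and independence of $y$ follow from \eqref{2.2}. The equation follows from \eqref{2.3} applied to $\eps_j^n\zeta(\eps_j(x-x_j))$. The last claim follows from Duhamel's formula and \eqref{2.1}.
\end{proof}

\begin{lemma}\label{L.2.2}
There is $K=K(u)\ge 1$ with the following property. If $0<s<\frac14$, $R\ge K$, $R^2\min_{[s,4s]}f\ge Ks$, and $T(t_0,\cdot)\ge2s$ on some $B_R(x_0)$, then $T$ spreads.
\end{lemma}

\begin{proof}
Fix a smooth $g:[0,1]\to[0,1]$ which is positive exactly on $(\frac14,1)$. By \cite{AW}, a solution of $V_t=\Delta_DV+g(V)$ tends to $1$ locally uniformly if its datum is at least $\frac12$ on a large enough ball. So there are $L,t_1$ and a continuous $0\le\varphi\le\frac12$ supported in $\{|x|\le L\}$ whose solution exceeds $\frac34$ on $\{|x|\le L+1\}$ at time $t_1$. By Lemma \ref{L.2.1} there is $\eps_0>0$ such that for all $\eps\le\eps_0$ and $x_1\in\bbR^n$, the solution of $\calL V=\eps^2g(V)$ with datum $\varphi(\eps(x-x_1))$ is at least $\frac12$ on $B_{(L+1)/\eps}(x_1)$ at time $t_1\eps^{-2}$.

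Take $K\equiv\max\{1,4L^2,L/\eps_0\}$ and $\eps\equiv L/R$. Then $4sV$ is a subsolution of \eqref{1.1}. By induction, $T\ge2s$ on $B_{(L+j)/\eps}(x_0)$ at time $t_0+jt_1\eps^{-2}$. Let $\gamma<\eps/t_1$. Any limit of $T$ around points with $t\to\infty$ and $|x|\le\gamma t$ is then at least $2s$ on all of $\Omega$ at a sequence of times tending to $-\infty$. Comparison with the ODE $\dot T=f(T)$ shows that this limit equals $1$.
\end{proof}

In particular, there is $R_0$ such that a solution spreads if and only if it exceeds $\frac12$ on some ball of radius $R_0$ at some time. So the class of non-spreading solutions is closed under locally uniform limits and under {\it translations}, by which we mean shifts in time and shifts by periods in $x$. We let $\calE$ be the set of non-spreading solutions $U:\bbR\times\Omega\to[0,1]$. It is compact by parabolic regularity. Compactness and the strong maximum principle also give $\theta_1<1$ such that all non-spreading solutions satisfy $T\le\theta_1$ for $t\ge1$.

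A {\it chain} for $T$ is a sequence $(t_j,z_j)_{j\ge0}$ with $t_0\ge2$ and
\[
\inf_jT(t_j,z_j)>0,\qquad t_{j+1}-t_j\ge1,\qquad\sup_j\big(t_{j+1}-t_j+|x_{j+1}-x_j|\big)<\infty .
\]
It is {\it stationary} if $z_j$ does not depend on $j$.

\begin{lemma}\label{L.2.3}
Let $J_k=\infty$, and if $k\ge1$, let $f$ be non-decreasing near $0$. Then $T$ spreads in each of the following cases.
\begin{enumerate}
\item[(i)] $k=n$ and $T\not\equiv0$.
\item[(ii)] $k=n-1$ and $T$ has a chain.
\item[(iii)] $k=n-2$ and $T$ has a stationary chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $T$ does not spread. In case (i) we use a single point $(2,z_0)$ in place of the chain. Let
\[
A_r(j)\equiv[t_j+r^2,t_j+2r^2]\times B_r(x_j),\qquad a(r)\equiv\inf_j\inf_{A_r(j)}T .
\]
We have $a(r)>0$ by the Harnack inequality, and $a(r)\to0$ as $r\to\infty$ by Lemma \ref{L.2.2}. Fix $\rho\ge16$ larger than all steps of the chain, and let $r_i\equiv\rho^i$.

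Let $R=r_i$ and $r=r_l$ with $1\le l<i$. We claim that for each $j$ the set $Q\equiv[t_j,t_j+R^2/2]\times B_{2R}(x_j)$ contains at least $\frac1{16}(R/r)^{n-k}$ disjoint boxes $A_r(j')$. This is clear in case (i). In case (ii) we use the metric $\max\{|t-t'|^{1/2},|x-x'|\}$. For each integer $0\le\nu\le R/16r$ there is $j'\ge j$ such that the distance of $(t_{j'},x_{j'})$ from $(t_j,x_j)$ lies in $[4\nu r,(4\nu+1)r]$. These points are at least $3r$ apart, so their boxes are disjoint. In case (iii) we choose $t_{j'}-t_j\in[3\nu r^2,(3\nu+1)r^2]$ for $0\le\nu\le R^2/12r^2$.

Thus $T\ge a(r_l)$ on a subset of $Q$ of measure at least $m_l\equiv cR^{n-k}r_l^{k+2}$. Since $m_{l+1}\ge2m_l$, we can successively choose disjoint parts of these subsets with measures $m_l/2$. By \eqref{2.1}, the heat kernel from points of $Q$ to points of $A_R(j)$ is at least $cR^{-n}$. With $\underline f(s)\equiv\min_{[s,\theta_1]}f$, Duhamel's formula now yields $c_0>0$ such that
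\begin{equation}\label{2.4}
r_i^ka(r_i)\ge c_0\sum_{l=1}^{i-1}r_l^{k+2}\underline f(a(r_l))\qquad(i\ge2).
\end{equation}
If $k\le0$, this contradicts $a(r_i)\to0$.

Let $k\ge1$, so that $\underline f=f$ near $0$. Define $M_2\equiv c_0r_1^{k+2}\underline f(a(r_1))$ and
\[
s_i\equiv\tfrac12M_ir_i^{-k},\qquad M_{i+1}\equiv M_i+c_0r_i^{k+2}\underline f(s_i).
\]
By \eqref{2.4} and induction, $a(r_i)\ge2s_i$. Hence $s_i\to0$, and Lemma \ref{L.2.2} gives $r_i^2f(s_i)\le Ks_i$ for large $i$. For these $i$ we get $M_{i+1}\le CM_i$, and so
\[
\frac{f(s_i)}{s_i^{1+2/k}}=\frac{M_{i+1}-M_i}{c_0(M_i/2)^{1+2/k}}\le C\int_{M_i}^{M_{i+1}}\frac{dM}{M^{1+2/k}} .
\]
The right side is summable. Since $s_{i+1}\ge\rho^{-k}s_i$, the intervals $[\rho^{-k}s_i,s_i]$ with $i$ large cover some $(0,s_*)$. Each of them contributes at most $Cf(s_i)s_i^{-1-2/k}$ to $J_k$. Therefore $J_k<\infty$, a contradiction.
\end{proof}

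\begin{proof}[Proof of Theorem \ref{T.1.2}(i)]
The first claim is Lemma \ref{L.2.3}(i). Let $J_n<\infty$ and $\Gamma(s)\equiv\sup_{0<r\le s}f(r)/r$. Monotonicity gives $\Gamma(s)\le2\int_0^{2s}f(r)r^{-2}dr$ for small $s$. Since $\Gamma$ is bounded, this and Fubini's theorem yield
\begin{equation}\label{2.5}
\lim_{s\to0}\frac{f(s)}s=0,\qquad\int_0^\infty\Gamma(s)s^{-1-2/n}\,ds<\infty .
\end{equation}
We use Meier's supersolution \cite{Me}, as in \cite{Z1}. Let $\calL\Phi=0$ and $\Phi(0,\cdot)=T_0$. By \eqref{2.1} and \eqref{2.5},
\[
\int_0^\infty\Gamma(2\|\Phi(t,\cdot)\|_\infty)\,dt\le\tau\|\Gamma\|_\infty+C_\tau'\|T_0\|_1^{2/n}\le\log2
\]
if first $\tau$ and then $\|T_0\|_1$ is small. Then $\Phi\exp\int_0^t\Gamma(2\|\Phi(s,\cdot)\|_\infty)ds$ is a supersolution. So $T\le2\Phi$, and $T$ quenches.
\end{proof}

\section{Proof of the dichotomy}\label{S3}

The next lemma shows that a non-spreading solution cannot reach certain temperatures for the first time.

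\begin{lemma}\label{L.3.1}
Assume that $f$ is non-decreasing near $0$ and $J_{n-1}=\infty$, or that $n=1$ and $f$ is $C^\infty$ near $0$. Then there are arbitrarily small $a>0$ for which no $U\in\calE$ satisfies
\begin{equation}\label{3.1}
U\le a\ \text{ for }t\le0,\qquad U(0,z_0)=a\ \text{ for some }z_0 .
\end{equation}
\end{lemma}

A smooth $f$ which does not vanish to infinite order at $0$ is increasing near $0$. If $f$ is non-decreasing near $0$ and $J_n=\infty$, then $\calE=\{0\}$ by Lemma \ref{L.2.3}(i). So only two cases remain.
\smallskip

{\it Case I.} $f$ is non-decreasing near $0$, $J_n<\infty$, and $\limsup_{s\to0}f(s)s^{-p}=\infty$ for some $p>1$ with $\alpha\equiv\frac2{p-1}>n-2$. (When $n\ge2$, the last condition follows from $J_{n-1}=\infty$, with $\alpha=n-\frac32$.)
\smallskip

{\it Case II.} $n=1$, $f(s)=O(s^p)$ for all $p$, and $f$ is non-decreasing or $C^\infty$ near $0$.
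\smallskip

In Case I we homogenize and use the energy of the limit equation. Energy estimates were used for pure powers in the same range of $p$ by Quittner \cite{Q1}.

\begin{proof}[Proof of Lemma \ref{L.3.1} in Case I]
We first find $a_j\to0$ such that
\begin{equation}\label{3.2}
f(a_js)\ge s^pf(a_j)\qquad\text{for }s\in[1/j,1].
\end{equation}
Let $\varphi(s)\equiv f(s)s^{-p}$. Given a small $s_0$, pick $s_1<s_0$ with $\varphi(s_1)\ge j^p\varphi(s_0)$, and let $a_j$ minimize $\varphi$ on $[s_1,s_0]$. Monotonicity of $f$ gives $\varphi(s_1)\le(a_j/s_1)^p\varphi(a_j)$. So $a_j\ge js_1$, and \eqref{3.2} follows.

Suppose that for infinitely many $j$ some $U_j\in\calE$ satisfies \eqref{3.1} with $a_j$ and $z_j$. Let $\eps_j^2\equiv f(a_j)/a_j$, which tends to $0$ by \eqref{2.5}, and let $g_j(s)\equiv\min\{f(a_js)/f(a_j),1\}$. Let $V_j$ be the solution of $\calL V_j=\eps_j^2g_j(V_j)$ which equals $U_j/a_j$ for $t\le0$. Then $0\le V_j\le U_j/a_j$ for all $t$.

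Fix $R\ge\sqrt K$ and let $s\equiv a_j(K/R^2)^{1/(p-1)}$. For large $j$, \eqref{3.2} gives $(R/\eps_j)^2f(s)\ge Ks$. By \eqref{2.1}, an average of $U_j(t,\cdot)$ larger than $Cs$ over a ball of radius $R/\eps_j$ would make $U_j\ge2s$ on this ball at time $t+(R/\eps_j)^2$. Lemma \ref{L.2.2} forbids this. So all averages of $V_j(t,\cdot)$ over such balls are at most $CR^{-\alpha}$. The case $R=\sqrt K$, \eqref{2.1}, and Duhamel's formula over a time interval of length $\eps_j^{-2}$ then show that $V_j\le C_1$ for a constant $C_1$.

For large $j$ the $g_j$ are non-decreasing on $[0,C_1+1]$, so a subsequence converges there pointwise to a non-decreasing $g$, with $g(s)\ge\min\{s^p,1\}$. Lemma \ref{L.2.1} gives a bounded $V\ge0$ on $\bbR\times\bbR^n$ with $V(0,0)=1$ and
\[
V_t-\Delta_DV=h\in[g(V-),g(V+)],\qquad\int_{|x|\le R}V(t,x)\,dx\le CR^{n-\alpha}
\]
for all $t$ and $R\ge\sqrt K$. Here $V_t,\nabla^2V\in L^2_{\rm loc}$. Let $G(s)\equiv\int_0^sg$. Then $G(V)\le Ch$. Also $\partial_tG(V)=hV_t$ a.e., because $V_t=0$ a.e.\ on the set where $V$ is one of the countably many jump points of $g$.

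Let $Q_R\equiv\{|t|\le R^2,\,|x|\le R\}$, and let $\zeta$ be a standard cutoff equal to $1$ on $Q_R$ and supported in $Q_{2R}$. Testing the equation with $\zeta$ and then with $V\zeta$ gives
\[
\iint_{Q_R}h\le CR^{n-\alpha},\qquad\iint_{Q_R}|\nabla V|^2\le CR^{n-\alpha}.
\]
Testing with $V_t\zeta^2$ now gives
\[
\iint_{Q_R}V_t^2\le CR^{-2}\iint_{Q_{2R}}\big(|\nabla V|^2+G(V)\big)\le CR^{n-2-\alpha}\to0
\]
as $R\to\infty$. So $V$ and $h$ do not depend on $t$, and $\int_{|x|\le R}h\le CR^{n-2-\alpha}\to0$. Thus $h=0$, which contradicts $h\ge\min\{V^p,1\}$.
\end{proof}

In Case II, which includes the Arrhenius reaction, the rescaled reactions may degenerate. We instead reduce the problem to one space dimension with a very small error. We then prove a gradient bound of Modica's type \cite{Mod} by the two-point maximum principle of Kruzhkov (see \cite{AC}). The comparison profile is a slowly traveling wave, and its speed provides room for the error.

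\begin{proof}[Proof of Lemma \ref{L.3.1} in Case II]
{\it Step 1: choice of $a$.} Let $\nu\equiv\beta/1000$. There are arbitrarily small $a>0$ such that, with $\mu\equiv f(a)$ and $\sigma\equiv\mu^\nu$,
\begin{equation}\label{3.3}
\mu(1-r/\sigma)\le f(a-r)\le\mu\quad(0\le r\le a),\qquad\int_0^a|f'|\le\mu/\sigma .
\end{equation}
Indeed, if $f$ is non-decreasing, let $a$ minimize $f(s)^\nu-\nu s$ on a small interval $[0,s_0]$. The minimum is negative, so $a>0$. Then $f(a-r)^\nu\ge\sigma-\nu r$, and Bernoulli's inequality gives \eqref{3.3}. If $f$ is $C^\infty$, take any small $a$ with $f(a)=\max_{[0,a]}f$. The Landau-Kolmogorov inequality $\|f'\|_\infty\le C_j\|f\|_\infty^{1-1/j}\|f^{(j)}\|_\infty^{1/j}$ on $(-\infty,a]$, with $j>1/\nu$, gives $|f'|\le\mu/\sigma$ there. This again implies \eqref{3.3}. Note that \eqref{3.3} forces $\sigma\le a$.

Assume now that $a$ is small enough and that $U\in\calE$ satisfies \eqref{3.1}.
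\smallskip

{\it Step 2: reduction to one dimension.} Let $\til f\equiv\min\{f,\mu\}$, and let $V\le U$ be the solution of $\calL V=\til f(V)$ which equals $U$ for $t\le0$. Let $\zeta\ge0$ be a standard mollifier supported in $|x|\le\mu^{-2/5}$, and put $v(t,\xi)\equiv\int_\Omega V(t,z)[\zeta(\cdot-\xi)]^\sharp(z)\,dz$. With $\rho\equiv\sigma^{99}$, \eqref{2.2} and \eqref{2.3} give
\begin{gather*}
|v(t,\xi)-V(t,z)|\le C\mu^{\beta/10}\le\rho\qquad\text{when }|x-\xi|\le\mu^{-2/5},\\
\Big|v_t-Dv_{\xi\xi}-\int_\Omega\til f(V)\zeta(x-\xi)\,dz\Big|\le C\mu^{6/5}\le\rho\mu .
\end{gather*}
Let $w(t,\xi)\equiv a+\rho-v(t/\mu,\,x_0+\sqrt{D/\mu}\,\xi)$ and $\ell\equiv a+2\rho$. Then $w\le\ell$ everywhere, $w\ge0$ for $t\le0$, and $w(0,0)\le2\rho$. Moreover,
\begin{equation}\label{3.4}
G_-(w)\le w_{\xi\xi}-w_t\le G_+(w),
\end{equation}
where $G_+(r)-\rho$ and $G_-(r)+\rho$ are the maximum and the minimum of $\til f/\mu$ over $[a-r,a-r+2\rho]$. The functions $G_\pm$ are Lipschitz, and by \eqref{3.3},
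\begin{gather*}
(1-r/\sigma)_+\le G_+(r)\le1+\rho\quad(r\ge0),\qquad G_-(r)\ge1-r/\sigma-\rho\quad(r\ge2\rho),\\
\int_0^\ell(G_+-G_-)\le C\rho/\sigma\le\eta\equiv\sigma^{60}.
\end{gather*}

{\it Step 3: the two-point estimate.} On $[0,\ell]$ let
\[
P'=G_+-\sigma^2p,\qquad p\equiv\sqrt{2P},\qquad P(0)=\tfrac12\sigma^{28}.
\]
We have $\int_0^rG_+\ge\sigma r/2$, and $p\le2$ as long as $P$ exists. Hence $P(r)\ge P(0)+\frac12\int_0^rG_+$. So $P$ exists on $[0,\ell]$, $p\ge\sigma^{14}$, and $p(r)\ge\sqrt{r/2}$ for $r\le\sigma$. Let $\til P(r)\equiv P(r)-\int_0^r(G_+-G_-+2\eta)$ and $\til p\equiv(2\til P)^{1/2}$. Then $0\le P-\til P\le3\eta$ and
\[
\til P'=G_--\sigma^2p-2\eta\le G_--(\sigma^2+\eta)\til p .
\]
The functions $Z(r)\equiv\int_0^rp^{-1}$ and $\til Z(r)\equiv\int_0^r\til p^{-1}$ satisfy $0\le\til Z-Z\le C\eta\sigma^{-42}\le\sigma^{17}$. We claim that
\begin{equation}\label{3.5}
\Xi(t,\xi,\xi')\equiv\til Z(w(t,\xi'))-Z(w(t,\xi))-|\xi-\xi'|\le\sigma^{17}\qquad\text{for }t\le0 .
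\end{equation}
The functions $w,w_t,w_\xi,w_{\xi\xi}$ are bounded and uniformly continuous. Replacing $w$ by a limit of its shifts, we may therefore assume that the supremum of $\Xi$ over $t\le0$ is attained. If it exceeds $\sigma^{17}$, then at the maximum $\xi\ne\xi'$ and $\Xi_t\ge0$. At $\xi$, the first and second order conditions read $|w_\xi|=p(w)$ and $w_{\xi\xi}\ge P'(w)$. So \eqref{3.4} gives $\partial_tZ(w)\ge-\sigma^2$ there. At $\xi'$ they read $|w_\xi|=\til p(w)$ and $w_{\xi\xi}\le\til P'(w)$, so $\partial_t\til Z(w)\le-\sigma^2-\eta$ there. Thus $\Xi_t\le-\eta$, a contradiction.

From \eqref{3.5} and $w(0,0)\le2\rho$ we obtain
\begin{equation}\label{3.6}
Z(w(0,\xi))\le|\xi|+\sigma^{16}.
\end{equation}

{\it Step 4: a stationary barrier.} Let $\delta\equiv\sigma^{18}$, and for $r\in[\delta,\ell]$ let $Q(r)\equiv\int_\delta^rG_-$ and $Y(r)\equiv\int_\delta^r(2Q)^{-1/2}$. For $\delta\le r\le\sigma^{10}$, the bounds on $G_\pm$ give
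\[
Z(r)-Y(r)\ge\sqrt{2r}-\sqrt{2(r-\delta)}-C\sigma^{14}\ge\tfrac12\sigma^{13}.
\]
For $\sigma^{10}\le r\le\ell$ we have
\[
P(r)-Q(r)\le P(0)+2\delta+\eta-\sigma^2\int_0^{\sigma^{10}}\!\sqrt{s/2}\,ds\le3\sigma^{18}-\tfrac13\sigma^{17}<0 .
\]
So $Q>0$ and $Z-Y$ increases on this interval. Hence $Z-Y\ge\frac12\sigma^{13}$ on all of $[\delta,\ell]$.

Let $\phi(\xi)\equiv Y^{-1}(|\xi|)$ for $|\xi|\le Y(\ell)$. Then $\phi''=G_-(\phi)$, $\phi(0)=\delta$, and $\phi=\ell\ge w$ at the endpoints. By \eqref{3.6}, $Z(w(0,\cdot))\le Y(\phi)+\sigma^{16}\le Z(\phi)$, that is, $w(0,\cdot)\le\phi$. Now \eqref{3.4} and the comparison principle give $w(t,0)\le\delta$ for all $t\ge0$. This means that $U(t,z_0)\ge V(t,z_0)\ge a-\delta>0$ for all $t\ge0$. So $U$ spreads by Lemma \ref{L.2.3}(iii), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1} and of the first claim in Theorem \ref{T.1.2}(ii)]
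We first show that $\calE=\{0\}$. If not, take $a$ from Lemma \ref{L.3.1} so small that some element of $\calE$ exceeds $a$ somewhere. We claim that there is $N$ with the following property. If $U\in\calE$ and $U(t,z)\ge a$, then $U(t',z')\ge a$ at some point with $1\le t-t'\le N$ and $|x-x'|\le N$.

Otherwise compactness gives $U\in\calE$ with $U\le a$ for $t\le-1$ and $\|U(0,\cdot)\|_\infty\ge a$. Let $t_*\ge-1$ be the first time at which the continuous function $\|U(t,\cdot)\|_\infty$ equals $a$. A limit of translates of $U$ along a maximizing sequence for $U(t_*,\cdot)$ then satisfies \eqref{3.1}, which is impossible.

Iterating the claim gives arbitrarily long finite chains with steps at most $2N$, along which $U\ge a$. We translate their earliest points to time $2$ and into one period cell, and take a diagonal limit. This produces an element of $\calE$ which has a chain, contradicting Lemma \ref{L.2.3}(ii). So $\calE=\{0\}$.

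Let $\omega(t)$ be the supremum of $\|T(t,\cdot)\|_\infty$ over all non-spreading solutions. If $\omega(t)\not\to0$, a limit of translates would be a non-zero element of $\calE$. This proves Theorem \ref{T.1.1}(i) and the first claim in Theorem \ref{T.1.2}(ii).

In Theorem \ref{T.1.1}(ii), the set of $L\ge 0$ for which $T$ spreads is non-empty and open, by Lemma \ref{L.2.2} and continuous dependence on $L$. By comparison it is an interval $(L_0,\infty)$, and all other $L$ lead to quenching by (i). Finally, (iii) follows from Theorem \ref{T.1.2}(i), which was proved for all $f$ non-decreasing near $0$.
\end{proof}

\section{Proof of sharpness of the threshold}\label{S4}

We will slide $T$ in time underneath $\til T$. Two lemmas control the regions where $T$ is small. The first uses the gradient estimate of Li-Yau \cite{LY}.

\begin{lemma}\label{L.4.1}
If $T_0\not\equiv0$ is compactly supported, then there is $N$ such that $T_t\ge T$ for $t\in[1,2]$ and $|x|\ge N$.
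\end{lemma}

\begin{proof}
Let $l\equiv\log T$, $Q\equiv|\nabla l|^2$, $b\equiv f(T)/T$, and $\calA\equiv\calL-2\nabla l\cdot\nabla$. Since $T\calA H=(\calL-b)(TH)$, the maximum principle for $\calA$ applies to functions $H$ with $TH$ bounded. We have $\calL l=Q+b$, and $b$ is a bounded Lipschitz function of $l$. Differentiating, we find that a.e.
\[
\calA l=b-Q,\qquad|\calA l_t|\le C|l_t|,\qquad\calA Q\le-2|\nabla^2l|^2+CQ .
\]
Let $H\equiv Q-2l_t$. Then $-\Delta l=\frac12(Q+H)+O(1+\sqrt Q)$, so there is $C_1$ such that $\calA H\le-cH^2$ wherever $H\ge C_1$. For $t\ge\tau>0$ the function $TH$ is bounded, because $|\nabla T|^2\le2T\|\nabla^2T(t,\cdot)\|_\infty$. Comparing $H$ with $C_1+1/c(t-\tau)$ and letting $\tau\to0$ gives $H\le C_1+1/ct$.

Let $X\equiv(1+|x|^2)^{1/2}$. By \eqref{2.1} there is $C_2$ with $l\ge-C_2X^2$ for $t\in[1,2]$. Again by \eqref{2.1}, there is a small $t_0>0$ such that $l(t_0,\cdot)\le C-(C_2+1)X^2$, and $|l|\le CX^2$ for $t\in[t_0,2]$. On this time interval we can choose $C_3$ so that $E\equiv l_t+C_3\ge1+Q/2$, and then $\calA E\ge-C_4E$. The function $\Psi\equiv l/X+(C_2+1)X$ satisfies
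\[
\calA\Psi\le C(1+\sqrt Q)\le C_5E\le C_5\,\calA\big((t-t_0)e^{C_4t}E\big)
\]
and $\Psi(t_0,\cdot)\le C$. Hence $\Psi\le C+C_5(t-t_0)e^{C_4t}E$. For $t\in[1,2]$ we have $\Psi\ge X$, and therefore $l_t\ge cX-C$.
\end{proof}

\begin{lemma}\label{L.4.2}
Assume $f(s)/s\to0$ as $s\to0$. Let $T\not\equiv0$, $t_j\to\infty$, $s_j\to s>0$, and assume $T(t_j+\cdot,z_j+\cdot)\to0$ locally uniformly. Then
\[
\limsup_{j\to\infty}\frac{T(t_j-s_j,z_j)}{T(t_j,z_j)}\le1 .
\]
\end{lemma}

\begin{proof}
We first show that all non-negative solutions of $\calL V=0$ on $(-\infty,0)\times\Omega$ are non-decreasing in time. This also follows from the representation theorems in \cite{KT,Pin}. Fix $\tau>0$, and let $\kappa$ be the least constant such that $V(\cdot-\tau,\cdot)\le\kappa V$ for all such $V$. It is finite by the Harnack inequality. After translation and normalization there are solutions $V_j$ on $t\le0$ and points $z_j'\to z$ with $V_j(0,z_j')=1$ and $V_j(-\tau,z_j')\to\kappa$. Apply the Harnack inequality to $V_j$ and to $\kappa V_j-V_j(\cdot-\tau,\cdot)\ge0$. It gives a limit $V$ on $t<0$ with $V(-\tau,z)=\kappa$ and $V(\cdot-\tau,\cdot)=\kappa V$. Then by \eqref{2.1},
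\[
V(-\tau,z)\ge\kappa^i\int_\Omega q(i\tau,z,z')V(-\tau,z')\,dz'\ge c\kappa^ii^{-n/2}
\]
for all $i\ge 1$. So $\kappa\le1$.

Now translate $(t_j,z_j)$ to $(0,z_j')$, with $z_j'\to z$ along a subsequence, and divide $T$ by $T(t_j,z_j)$. The resulting functions solve $\calL V_j=b_jV_j$, where $0\le b_j\le C$ and $b_j\to0$ locally uniformly. By the Harnack inequality, a subsequence converges on $t<0$ to a solution $V\ge 0$ of $\calL V=0$. For $0<\tau<s$, Fatou's lemma and the first paragraph give
\[
1\ge\int_\Omega q(\tau,z,z')V(-\tau,z')\,dz'\ge\int_\Omega q(\tau,z,z')V(-s,z')\,dz' .
\]
Letting $\tau\to0$ yields $V(-s,z)\le1$, which is the claim.
\end{proof}

\begin{proof}[Proof of the first claim in Theorem \ref{T.1.2}(iii)]
Assume that $T\not\equiv0$ and $\til T$ does not spread. Then $J_n<\infty$, so \eqref{2.5} holds. Write $T^s(t,z)\equiv T(t-s,z)$, and let $S$ be the set of $s\ge0$ such that $\til T\ge T^s$ for all large $t$. We have $\til T(2,\cdot)>T(2,\cdot)$, with a uniform gap on $\{|x|\le N\}$. Together with Lemma \ref{L.4.1}, this gives $s_0>0$ such that
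\begin{equation}\label{4.1}
\til T(2,\cdot)\ge e^sT^s(2,\cdot)\qquad\text{for }s\in[0,2s_0].
\end{equation}
In particular, $[0,2s_0]\subseteq S$. We will use the following fact twice.
\smallskip

$(*)$ {\it Let $s>0$, $[0,s)\subseteq S$, $s_j\to s$, and $t_j\to\infty$. If $\limsup_j(\til T-T^{s_j})(t_j,z_j)\le0$, then $T(t_j+\cdot,z_j+\cdot)\to0$ locally uniformly.}
\smallskip

Indeed, let $U,\til U\in\calE$ be limits of the corresponding translates of $T,\til T$. Then $\til U\ge U^{s'}$ for all $s'\in[0,s]$, and $\til U$ touches $U^s$. The strong maximum principle and uniqueness give $\til U=U^s$, so $U$ is non-increasing in time. Its limit as $t\to-\infty$ is a time-independent element of $\calE$, which vanishes by Lemma \ref{L.2.3}(iii). So $U=0$.

Next we obtain a multiplicative gap, in the spirit of \cite{Z2}. On the set where $t\ge2$ and $T^{s_0}\ge\theta/2$, the difference $\til T-T^{s_0}$ is at least some $c>0$. For large $t$ this follows from $(*)$. For bounded $t$ it follows from \eqref{4.1}, the strong maximum principle, and compactness of that part of the set. Let $\kappa\equiv\min\{2,1+c,e^{s_0}\}$. Since $f(s)/s$ is non-decreasing on $(0,\theta]$, the function $\kappa T^{s_0}$ is a subsolution where $T^{s_0}<\theta/2$. It lies below $\til T$ elsewhere and at $t=2$. Therefore
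\begin{equation}\label{4.2}
\til T\ge\kappa T^{s_0}\qquad\text{for }t\ge2 .
\end{equation}

Let $s_*\equiv\sup\{s:[0,s]\subseteq S\}\ge2s_0$, and suppose $s_*<\infty$. Then there are $s_j\to s_*$, $t_j\to\infty$, and $z_j$ with $\til T(t_j,z_j)<T^{s_j}(t_j,z_j)$. By $(*)$ and Lemma \ref{L.4.2}, $T^{s_j}(t_j,z_j)\le(1+o(1))T^{s_0}(t_j,z_j)$. This contradicts \eqref{4.2}, so $S=[0,\infty)$.

If $T$ did not quench, we could find limits $U,\til U\in\calE$ with $U(0,z)>0$ for some $z$. Then $\til U(t,z)\ge U(0,z)$ for all $t\ge0$, contradicting Lemma \ref{L.2.3}(iii).
\end{proof}

\section{Flames that neither quench nor spread}\label{S5}

Both examples will be independent of $y$, so we take $m=0$. As in \cite{CKR}, the flame is sheltered in a region $Z$ on which the flow is constant. A strong wind around $Z$ cools it, and the point is to show that the heat carried away never ignites the rest of the fluid. We use two families of drifts $v$, with amplitude $A\ge2$.
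\smallskip

{\it Family 1} (for $k\equiv n-2\ge1$). Let $Z\equiv\{|x|<r\}$. Let $\zeta$ be smooth and non-decreasing, zero exactly on $[0,r]$, and equal to $1$ on $[2r,\infty)$. Put
\[
\psi(x)\equiv\zeta\big({\rm dist}(x,10r\bbZ^n)\big)\sin\frac{\pi x_2}{5r},\qquad v_0\equiv(\partial_2\psi,-\partial_1\psi,0,\dots,0),\qquad v\equiv Av_0 .
\]
The layers ${\rm dist}(x_2,10r\bbZ)\le2r$ are invariant under $v_0$. In them $\partial_2\psi\ge c|\psi|$, and $\psi$ is constant along trajectories. Outside of them $v_0=\frac{\pi}{5r}\cos\frac{\pi x_2}{5r}\,e_1$.
\smallskip

{\it Family 2} (for $k\equiv n-1\ge1$). Write $x=(x_1,x')$, let $B'$ be the open unit ball in $\bbR^{n-1}$, and let $Z\equiv\bbR\times B'$. Let $b(x')\ge0$ be smooth and $4\bbZ^{n-1}$-periodic, with mean $1$, and zero exactly on $\overline{B'}+4\bbZ^{n-1}$. Put $v_0\equiv b(x')e_1$ and $v\equiv Av_0+\sigma e_1$, with $|\sigma|\le1$.
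\smallskip

In both families, almost every trajectory of $v_0$ which starts outside the periodic copies of $Z$ tends to infinity. For $0\le g\in L^1\cap L^\infty$, let $\calG g$ be the minimal non-negative solution of $-\Delta H+v\cdot\nabla H=g$ in $\bbR^n$, that is, the limit of the Dirichlet solutions in large balls. Let $\calG_\infty g\in H^1_0(Z)$ solve $-\Delta H+\sigma\partial_1H=g$ in $Z$ (with $\sigma=0$ in Family 1), extended by zero. Finally, let $\bar f(s)\equiv\max_{[0,s]}f$ and $\Theta(\tau)\equiv\tau^{1+2/k}+\tau^{1+2/n}$.

Related bounds that are uniform in the drift appear in \cite{BKNR}, and large drift limits in \cite{BHN}.

\begin{lemma}\label{L.5.1}
Assume $J_k<\infty$ and let $f$ be non-decreasing near $0$.
\begin{enumerate}
\item[(i)] There is $C_0$, independent of $A$, $\sigma$, and $g$, such that for all $s>0$
\[
|\{\calG g>s\}|\le C_0\Theta(\|g\|_1/s),\qquad\int_{\bbR^n}\bar f(2\calG g)\le C_0\Theta(\|g\|_1).
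\]
\item[(ii)] Let $A_j\to\infty$, $\sigma_j\to\sigma$, and let $g_j\ge0$ be bounded in $L^1\cap L^\infty$ with weak-$*$ limit $g$. Then $\calG_jg_j\to\calG_\infty g$ locally uniformly in $Z$. If all $g_j$ vanish outside a fixed bounded subset of $Z$, then also $\int_E\bar f(2\calG_jg_j)\to\int_E\bar f(2\calG_\infty g)$ for each measurable $E\subseteq\bbR^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H\equiv\calG g$ and $W\equiv(\min\{H,s\}-s/2)_+$. Since $v$ is divergence-free, testing the Dirichlet problems and passing to the limit gives
\begin{equation}\label{5.1}
\int|\nabla W|^2\le s\|g\|_1,\qquad\int|\nabla H|^2\le\int gH .
\end{equation}
In Family 1, the first bound in (i) now follows from Sobolev's inequality.

In Family 2, we first show that $\int_\Sigma H\le C\|g\|_1$ for each slab $\Sigma=[j,j+1]\times\bbR^{n-1}$. It suffices to bound the expected time that the diffusion $dX=v(X)dt+\sqrt2\,dB$ spends in $\Sigma$. By the strong Markov property we may start it in $\Sigma$. It\^o's formula, applied to a periodic solution of $\Delta\varphi=b-1$, shows that
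\[
X_1(t)-X_1(0)\ge\sqrt2B_1(t)-t+2\int_0^tb(X'(s))\,ds\ge t-C+M_t,
\]
where $M$ is a continuous martingale with $M_0=0$ and quadratic variation at most $Ct$. So the probability that $X(t)\in\Sigma$ is at most $Ce^{-ct}$, as needed.

Hence $\tau\equiv|\{W>0\}\cap\Sigma|\le C\|g\|_1/s$. Split $\Sigma$ into boxes of volume at least $2\tau$ and diameter at most $C(\tau^{1/n}+\tau^{1/(n-1)})$. Since $W$ vanishes on half of each box, Poincar\'e's inequality gives
\[
\int_\Sigma W^2\le C\big(\tau^{2/n}+\tau^{2/(n-1)}\big)\int_\Sigma|\nabla W|^2 .
\]
Summing over the slabs and using \eqref{5.1} proves the first bound.

In both families the second bound follows from
\[
\int\bar f(2H)=\int_0^1|\{2H>s\}|\,\bar f'(s)\,ds\le C\Theta(\|g\|_1)\int_0^1s^{-1-2/k}\bar f'(s)\,ds .
\]
The last integral is finite by $J_k<\infty$ and integration by parts.

(ii) By (i) and \eqref{5.1}, the functions $H_j\equiv\calG_jg_j$ are bounded in $H^1_{\rm loc}$ and their gradients are bounded in $L^2$. Any weak limit $H$ satisfies $v_0\cdot\nabla H=0$. So the sets $\{H>s\}$ are invariant under the measure-preserving flow of $v_0$, and they have finite measure. By Poincar\'e recurrence, $H=0$ a.e.\ outside the copies of $Z$. Thus $H|_Z\in H_0^1(Z)$, and $H$ equals $H_\infty\equiv\calG_\infty g$ in $Z$. Elliptic regularity in $Z$ gives the first claim.

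Under the extra assumption, $\limsup\int|\nabla H_j|^2\le\int gH_\infty=\int|\nabla H_\infty|^2$, so $\nabla(H_j-H_\infty)\to0$ in $L^2(\bbR^n)$. For each $s>0$ the sets $\{|H_j-H_\infty|>s\}$ have bounded measure. So $H_j\to H_\infty$ in measure, by the Faber-Krahn inequality. The second claim follows from the layer cake formula above and dominated convergence.
\end{proof}

\begin{proof}[Proof of the second claim in Theorem \ref{T.1.2}(iii)]
We use Family 1. Let $M\equiv\max f$ and $F(s)\equiv\int_0^sf$. For large $r$, the minimum of $\int(\frac12|\nabla\phi|^2-F(\phi))$ over $H^1_0(\{|x|<r/3\})$ is negative. A minimizer $0\le\phi\le1$, extended by zero, is a non-zero stationary subsolution of \eqref{1.1} with $u=v$. We also take $r$ so large that $\calG(M\chi_Z)\ge M(r^2-|x|^2)/2n\ge1$ for $|x|\le2r/3$.

Fix $\eta>0$ with $C_0\Theta(\eta)\le\eta/2$. By Lemma \ref{L.5.1}(ii), we can fix $A$ such that $\int_{Z^c}\bar f(2\calG(M\chi_Z))\le\eta/2$. Let $g_0\equiv0$ and $g_{j+1}\equiv\chi_{Z^c}\bar f(\calG(M\chi_Z+g_j))$. This sequence increases. Since $\bar f(s+s')\le\bar f(2s)+\bar f(2s')$, induction gives $\|g_j\|_1\le\eta$. If $g$ is its limit, then $H\equiv\calG(M\chi_Z+g)$ satisfies $-\Delta H+v\cdot\nabla H\ge f(H)$ and $|\{H>\frac12\}|<\infty$.

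For $L\in[r/3,2r/3]$ we have $\phi\le\chi_{\{|x|\le L\}}\le H$. The solution stays between $\phi$ and $H$, so it neither quenches nor spreads.
\end{proof}

When $J_{n-2}=\infty$, Section \ref{S4} rules out such trapping. We find the remaining flame by a fixed point argument, with a penalization in the spirit of del Pino-Felmer \cite{dPF}.

\begin{proof}[Proof of the second claim in Theorem \ref{T.1.2}(ii)]
By the previous proof we may assume $J_{n-1}<\infty=J_{n-2}$. We use Family 2 and fix $a\in(0,\theta)$. It suffices to find $A$, $\sigma$, $\lambda>0$, and $0\le\phi\le1$ vanishing at infinity, such that
\begin{equation}\label{5.2}
-\Delta\phi+(Ab+\sigma)\partial_1\phi=\lambda f(\phi),\qquad\phi(0)=a .
\end{equation}
Indeed, with $\mu\equiv\lambda^{-1/2}$, the function $\phi(\mu x+\mu^2(A+\sigma)te_1)$ then solves \eqref{1.1} in the mean-zero shear flow $u=\mu A(b(\mu x')-1)e_1$.

There is $\Lambda>0$ such that $-\Delta\phi+\sigma\partial_1\phi=\Lambda f(\phi)$ has no solution in the unit ball with $0\le\phi\le1$, $\phi(0)=a$, and $|\sigma|\le1$. Otherwise rescaling with $\Lambda\to\infty$ would give a stationary solution of \eqref{1.1} with $u\equiv 0$ and value $a$ at the origin, contradicting Lemma \ref{L.2.3}(iii). Fix $\eta>0$ with $C_0\Theta(\Lambda\eta)\le\eta/2$.
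\smallskip

{\it Step 1: a penalized problem.} Let $N\ge1$ and $R\ge A\ge N+1$. Let $Z_N\equiv Z\cap\{|x_1|<N\}$ and $B_R\equiv\{|x|\le R\}$. Given $(\phi,\sigma)\in C(B_R)\times[-1,1]$, define
\begin{gather*}
\vartheta\equiv\min\Big\{1,\ \eta\Big/\!\int_{B_R\setminus Z_N}\!f(\phi)\Big\},\qquad\rho\equiv\chi_{Z_N}+\vartheta\chi_{B_R\setminus Z_N},\qquad H\equiv\calG(\rho f(\phi)),\\
\lambda\equiv\min\{\Lambda,a/H(0)\},\qquad I(\phi)\equiv\int_{B'}\big[F(\phi(N,x'))-F(\phi(-N,x'))\big]dx',
\end{gather*}
with $1/0=\infty$ and $F(s)=\int_0^s f$. Let $\Pi$ be the nearest point projection onto $[-1,1]$, and consider the map
\[
(\phi,\sigma)\mapsto\big(\lambda H+a-\lambda H(0),\ \Pi(\sigma-I(\phi))\big).
\]
It has precompact range by elliptic regularity, and it is continuous. (Changing $\sigma$ only shifts the heat kernel, whose time integral converges locally uniformly at $t=\infty$ by \eqref{2.1} and $A+\sigma\ge1$.) By Schauder's theorem it has a fixed point. There $\phi\ge0$ and $\phi(0)=a$. Also $\phi\le1$, because $H$ attains its maximum on the support of $\rho f(\phi)$. The choice of $\Lambda$ forces $\lambda<\Lambda$. So $\lambda H(0)=a$ and $\phi=\calG(\lambda\rho f(\phi))$.

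We claim that for some $N$ and $A$, we have $\vartheta=1$ for all $R\ge A$. Letting $R\to\infty$ then gives \eqref{5.2}. Since $\|\rho f(\phi)\|_1$ stays bounded, Lemma \ref{L.5.1}(i) shows that in the limit $\lambda>0$ and the sets $\{\phi>s\}$ have finite measure. Being uniformly continuous, $\phi$ vanishes at infinity. So it remains to prove the claim.
\smallskip

{\it Step 2: the limit $A\to\infty$.} If the claim fails, then for each $N$ there are fixed points with $\vartheta<1$ and $A\to\infty$. For them,
\[
\eta<\int_{B_R\setminus Z_N}f(\phi)\le\int_{Z_N^c}\bar f\big(2\calG(\lambda f(\phi)\chi_{Z_N})\big)+C_0\Theta(\Lambda\eta).
\]
By Lemma \ref{L.5.1}(ii), a subsequence converges in $Z$ to some $\phi_N\in H^1_0(Z)$. Keeping the names $\sigma,\lambda,\vartheta,\rho$ for the limits, we have
\[
-\Delta\phi_N+\sigma\partial_1\phi_N=\lambda\rho f(\phi_N),\qquad\phi_N(0)=a,\qquad\sigma=\Pi(\sigma-I(\phi_N)).
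\]
With $h_N\equiv\calG_\infty(\lambda f(\phi_N)\chi_{Z_N})\le\phi_N$, we also have
\begin{equation}\label{5.3}
\vartheta\int_{Z\setminus Z_N}f(\phi_N)\le\eta,\qquad\int_{Z\setminus Z_N}\bar f(2h_N)\ge\eta/2 .
\end{equation}
Testing the equation with $\partial_1\phi_N$ gives $\sigma\int(\partial_1\phi_N)^2=\lambda(1-\vartheta)I(\phi_N)$. If $\sigma\neq0$, then $I(\phi_N)$ is non-zero and has the sign of $\sigma$, which contradicts $\sigma=\Pi(\sigma-I(\phi_N))$. Hence $\sigma=0$, and then $I(\phi_N)=0$.

We now move planes \cite{BN}. Let $e=\pm e_1$ or $e\perp e_1$ be a unit vector, let $\tau<0$, and let $\phi_N^\tau$ be the reflection of $\phi_N$ in $\{x\cdot e=\tau\}$. Put $w\equiv(\phi_N-\phi_N^\tau)_+$ on $Z\cap\{x\cdot e<\tau\}$. On this set the reflection of $\rho$ is at least $\rho$. By convexity and \eqref{2.5}, the Lipschitz constant of $f$ on $[0,s]$ tends to $0$ with $s$. So for a small fixed $s$, Poincar\'e's inequality in $Z$ gives $\int|\nabla w|^2\le C\int_{\{\phi_N\ge s\}}w^2$. Thus $w=0$ whenever $\{w>0\}$ meets the compact set $\{\phi_N\ge s\}$ in small enough measure.

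By the strong maximum principle, the plane can therefore be moved up to $\tau=0$, unless it reaches a plane of symmetry earlier. For $e\perp e_1$ this is excluded by the boundary condition. For $e=\pm e_1$, $\phi_N$ would be strictly decreasing in the distance from that plane, contradicting $I(\phi_N)=0$. So $\phi_N$ is even in $x_1$ and non-increasing in $|x_1|$ and in $|x'|$. In particular, $\phi_N\le a$.
\smallskip

{\it Step 3: the limit $N\to\infty$.} Along a subsequence, $\lambda$ and $\vartheta$ converge, and $\phi_N(\cdot+Ne_1)$ converges to some $\phi_*\le a$ which is non-increasing in $x_1$ and vanishes on $\partial Z$. It solves $-\Delta\phi_*=\lambda\rho_*f(\phi_*)$, where $\rho_*=1$ for $x_1<0$ and $\rho_*=\vartheta$ for $x_1>0$. The function $h_N\le1$ is harmonic in $Z\setminus Z_N$, so $h_N\le Ce^{-c(|x_1|-N)}$. The second inequality in \eqref{5.3} therefore shows that $\phi_*\not\equiv0$. The first shows that the limit of $\phi_*$ as $x_1\to\infty$ is harmonic in $B'$, and hence zero.

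The limit $\phi_-$ of $\phi_*$ as $x_1\to-\infty$ is a non-zero solution of $-\Delta\phi_-=\lambda f(\phi_-)$ in $B'$ with zero boundary values. Testing the equation for $\phi_*$ with $\partial_1\phi_*$ gives
\[
\frac\lambda2\int_{B'}\phi_-f(\phi_-)=\frac12\int_{B'}|\nabla\phi_-|^2=\lambda\int_{B'}F(\phi_-)-\lambda(1-\vartheta)\int_{B'}F(\phi_*(0,\cdot)).
\]
But $sf(s)>2F(s)$ on $(0,a]$, because $f(s)/s$ is non-decreasing there and tends to $0$ as $s\to0$. This contradiction proves the claim.
\end{proof}

\end{document}
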